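\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\N{{\mathcal N}}
\def\wh{\widehat}
\DeclareMathOperator{\Ann}{Ann}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Secant defective fivefolds]{Classification of secant defective manifolds of dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all smooth secant defective complex fivefolds, with no hypothesis on the embedding dimension or on the entry loci. Besides the conic-connected ones there are exactly two infinite series. One consists of covers of $\P^2\times\P^3$. The other is determinantal and seems to be new. It exists in every dimension $n\ge5$, and the secant variety of each member is a cone whose vertex lies on the manifold. We also classify, in every dimension, the manifolds whose defect comes from a projection to a Segre variety.
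\end{abstract}

\maketitle

\section*{Introduction}

A \emph{manifold} is a smooth irreducible nondegenerate complex variety $X\subset\P^N$. We write $n=\dim X$ and $L=\O_X(1)$, denote the secant variety by $SX$, and put $\delta=2n+1-\dim SX$. We call $X$ \emph{secant defective} if $\delta>0$ and $SX\ne\P^N$. The linearly normal model of such a manifold is again secant defective, so it suffices to classify the linearly normal ones.

Defective surfaces were classified by Severi \cite{Se}, and threefolds by Scorza \cite{Sc} and Fujita \cite{F}. Fourfolds were treated recently by Chiantini, Ciliberto and Russo \cite{CCR}. From dimension five on, the known classifications need an extra hypothesis. One assumes that $\delta$ is large \cite{FR,Z}, that the Gauss image of $SX$ is as large as possible \cite{O}, or that $X$ is \emph{conic-connected}, meaning that two general points lie on an irreducible conic in $X$ \cite{IR1}. One may also assume that $N$ is large. In this direction Han extended results of \cite{Z,MSS} as follows \cite{H}. Here $B^n_s$ is the projection of $v_2(\P^n)$ from $\langle v_2(\P^s)\rangle$.

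\begin{Thm}[Han]
A linearly normal secant defective manifold with $N\ge\binom{n+2}{2}-n+1$ is $v_2(\P^n)$ or some $B^n_s$.
\end{Thm}

For fivefolds this covers $N\ge17$. We give the complete list.

\begin{Thm}\label{main}
The linearly normal secant defective manifolds of dimension five are exactly the following:
\begin{itemize}
\item[(i)] $v_2(\P^5)\subset\P^{20}$, $B^5_0\subset\P^{19}$, $B^5_1\subset\P^{17}$ and $B^5_2\subset\P^{14}$;
\item[(ii)] $\P^2\times\P^3\subset\P^{11}$, and the smooth hyperplane sections of $\P^2\times\P^4$ and of $\P^3\times\P^3$;
\item[(iii)] the smooth codimension three linear sections of $\mathbb G(1,5)\subset\P^{14}$, and the adjoint variety of $G_2$ in $\P^{13}$;
\item[(iv)] the smooth intersections, in $\P^{12}$, of the cone over $\P^2\times\P^3$ with a hypersurface of degree $d\ge2$ missing the vertex;
\item[(v)] the smooth fivefolds in $\P^{11}$ defined by
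$$\operatorname{rank}\begin{pmatrix}x_{01}&x_{02}&x_{03}&G_0\\x_{11}&x_{12}&x_{13}&G_1\\x_{21}&x_{22}&x_{23}&G_2\end{pmatrix}\le1,$$
where the $x_{ik}$ are independent linear forms and the $G_i$ are forms of degree $j\ge2$ with no common zero on the plane $\{x_{ik}=0\}$.
\end{itemize}
\end{Thm}

The construction in (iv) is well known; see \cite{FR} and \cite[Remark 2.2]{H}. We have not found the defectivity of (v) in the literature. In Section \ref{s2} we extend (v) to all dimensions and classify the manifolds of \emph{Segre type} (Theorem \ref{segre}). In Section \ref{s3} we prove that a defective fivefold is conic-connected or of Segre type. The main tool is the second fundamental form of the dual variety of $SX$. The full classification in dimension at least six is not settled here.

\section{Preliminaries}\label{s1}

We write $\P^N=\P(V)$ and use a hat for affine cones. We often use the same letter for a point and a vector representing it. Embedded tangent spaces are denoted by $T_xX$. We first recall three results, from \cite[Chapters I, II]{Z}, \cite[\S9]{FL} and \cite{IR1} respectively.

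\begin{Thm}[Fulton, Hansen, Zak]\label{zak}
Let $X$ be a manifold.
\begin{itemize}
\item[(a)] If $Y\subset X$ is closed and irreducible and $\bigcup_{y\in Y}T_yX$ does not contain $X$, then this union has dimension $n+\dim Y$.
\item[(b)] If $X$ is secant defective, then $SX=\bigcup_{x\in X}T_xX$ and $\delta\le n/2$.
\end{itemize}
\end{Thm}

\begin{Thm}[Barth, Larsen, Fulton, Lazarsfeld]\label{barth}
If $Y\subset\P^r$ is a local complete intersection of pure dimension $d$, then $\pi_i(\P^r,Y)=0$ for $i\le2d-r+1$.
\end{Thm}

\begin{Thm}[Ionescu, Russo]\label{cc}
A linearly normal conic-connected manifold is $v_2(\P^n)$, some $B^n_s$ with $s\le n-2$, a Segre variety $\P^a\times\P^b$, a hyperplane section of one with $a,b\ge2$, or a Fano manifold with Picard group $\Z L$ and index at least $(n+1)/2$.
\end{Thm}

We also use a classical fact \cite{GH}. If no nonzero cubic has all its partial derivatives in the second fundamental form at a general point, then the variety lies in its second osculating space.

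For the rest of this section, $X$ is secant defective and \emph{$SX$ is a hypersurface}. This can be arranged by a general projection. Let $Z=(SX)^*$. For general $x,y\in X$, Terracini's lemma says that $H=\langle T_xX,T_yX\rangle$ is a general point of $Z$. It is tangent to $SX$ along the linear space $\Pi=\Pi_H=(T_HZ)^\perp$.

Put $T=\wh T_xX/\C x$ and $\N=V/\wh T_xX$, so that $\dim\N=n+2-\delta$. Let $q:S^2T\to\N$ be the second fundamental form, and write $q(v)=q(v,v)$ and $q_H=H\circ q$. By Theorem \ref{zak}(b), $q$ maps $\P(T)$ dominantly to the image $W_x\subset\P(\N)$ of the tangential projection; see \cite{IR2} or \cite[Proposition 1.2]{H}.

The next lemma is essentially known; compare \cite[Proposition 3.9]{CC}.

\begin{Lem}\label{contact}
The singular scheme $\Sigma$ of $X\cap H$ is smooth at $x$ and $y$, and these points lie on the same component $\Gamma=\Gamma_H$. Put $m=n-\dim\Gamma$.
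\begin{itemize}
\item[(a)] $\dim Z=2m$, $S\Gamma=\Pi$ and $\dim\Pi=2\dim\Gamma+1-\delta$.
\item[(b)] The rational map $y\mapsto H$ has general fibre $\Gamma$. Its image $Z_x=W_x^*\subset\P(\N^*)$ is unirational of dimension $m$.
\item[(c)] If $C\subset\Gamma$ is irreducible and its join with $\Gamma$ is $\Pi$, then $\Sigma$ is smooth at a general point of $C$.
\end{itemize}
\end{Lem}

\begin{proof}
Over $Bl_\Delta(X\times X)$ there is the $\P^1$-bundle of secant and tangent lines, which maps onto $SX$. Choose a smooth dense open set $S^\circ\subset SX\setminus X$ over which this map is smooth and on which the Gauss map is smooth. Let $\Omega\subset Bl_\Delta(X\times X)$ parametrize the lines meeting $S^\circ$. The Gauss map induces a smooth morphism $g:\Omega\to Z$, given off the diagonal by $(x,y)\mapsto\langle T_xX,T_yX\rangle$. There $g^{-1}(H)$ is an open subscheme of $\Sigma\times\Sigma$. This gives the smoothness assertions.

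By Theorem \ref{zak}(b) the exceptional divisor dominates $Z$. As $\Omega$ is irreducible, this divisor meets every connected component of a general fibre. Each component is therefore invariant under exchange of the factors, so it is birational to some $\Gamma\times\Gamma$. Now (a) and (b) follow by counting dimensions.
\end{proof}

Let $U=\wh T_HZ/\C H$, a space of dimension $2m$. For $p\in\wh\Pi$, let $A_p\in S^2U^*$ be the Hessian at $H$ of the linear form $p$ restricted to $Z$. It is linear in $p$, and nondegenerate for general $p$ because $Z^*$ is a hypersurface. Let $K=K_x\subset U$ be the tangent space of $Z_x$ at $H$. Put
$$E=E_H=\wh T_x\Gamma/\C x=\ker q_H,\qquad \A=\{A_p|_K: p\in\wh\Pi\}\subset S^2K^*.$$
The maps $b(v)$ below are a dual version of those in \cite[\S6]{L}, and $\det A$ defines the classical focal hypersurface in $\Pi$.

\begin{Lem}\label{focal}
With this notation, the following hold.
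\begin{itemize}
\item[(a)] $\ker A_x=K_x$ and $U=K_x\oplus K_y$. Each irreducible factor of $\det A$ has even degree $2r$ and multiplicity $r$ along $\Gamma$.
\item[(b)] For $v\in E$ we have $A_v|_K=0$, so $A_v$ induces a map $b(v):K\to K^\perp\subset U^*$. If $\langle\,,\rangle$ is the nondegenerate form $A_x^{-1}$ on $K^\perp$, then
\begin{equation}\label{square}
A_{q(v)}(\xi,\eta)=2\langle b(v)\xi,b(v)\eta\rangle\qquad(\xi,\eta\in K).
\end{equation}
\item[(c)] The tangent spaces of $\Gamma$ sweep out a dense subset of $\Pi$. The forms \eqref{square} are dense in $\A$, which is the second fundamental form of $Z_x$.
\item[(d)] For $0\ne v\in E$ put $\Ann(v)=q(v,T)^\perp\subset\N^*$. Then $\Ann(v)\cap\wh T_HZ_x$ is spanned by $H$ and $\ker b(v)$. If $\dim\ker b(v)=1$, then near $H$ the set $\{H'\in Z_x:v\in E_{H'}\}$ is a smooth curve $C_v\subset\P\Ann(v)$, tangent to $\ker b(v)$. If this set is open in $Z_x$, then $b(v)=0$.
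\end{itemize}
\end{Lem}

\begin{proof}
If $p(t)\in\wh\Pi_{H(t)}$ and $H'(0)=\xi$, differentiation gives
\begin{equation}\label{der}
u(p'(0))=-A_{p(0)}(\xi,u)\qquad(u\in U).
\end{equation}

(a) By \eqref{der}, $K_x\subset\ker A_x$. As $A_x+A_y$ is nondegenerate, the first assertions follow. Thus $\det A$ has degree $2m$ and multiplicity at least $m$ along $\Gamma$. Restriction to a general secant line shows that each factor has degree at least twice its multiplicity. Equality must hold for every factor.

(b) Along a curve $x(t)\subset\wh\Gamma$ with $x'(0)=v$, the rank of $A_{x(t)}$ is constant. Expand its Schur complement on $K$ to second order.

(c) The spaces $\wh T_xX$ and $\wh T_yX$ span the $2m$-dimensional space $\wh H/\wh\Pi$. Hence $T_xX\cap\Pi=T_x\Gamma$. A general $p\in SX$ lies on a general tangent line $(x,v)$. Since $q$ dominates $W_x$, the hyperplane $T_pSX$ is general in $Z_x$, and so $p\in T_x\Gamma$. This proves the first assertion. It says that $q:E\to\wh\Pi/\wh T_x\Gamma$ is dominant. The target is the annihilator of $\wh T_HZ_x$ in $\N$, by dimension.

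(d) Take $H(t)\in Z_x$ and $v(t)\in E_{H(t)}$ with $H'(0)=\xi$. By \eqref{der}, $v'(0)\in E$ exactly when $b(v)\xi=0$. Differentiating $q_{H(t)}(v(t),\cdot)=0$ shows that this happens exactly when $\xi\in\Ann(v)$.

The spaces $\P(E_H)$ form a projective bundle over an open subset of $Z_x$. It maps birationally to $\P(T)$, since a general tangent line determines $H$. By the above, the differential of this map at $(H,v)$ has kernel $\ker b(v)$. By Zariski's main theorem, the fibre through a ramification point has positive dimension. The remaining assertions follow.
\end{proof}

\section{Secant defective manifolds of Segre type}\label{s2}

Let $X$ be linearly normal and secant defective. We say that $X$ is \emph{of Segre type} if $L=M_1\otimes M_2$, where each $F_i=H^0(M_i)$ defines a rational map $\phi_i$ with image of dimension at least two, and all hyperplanes tangent to $X$ at two general points lie in the span $F_1F_2\subset H^0(L)$.

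\begin{Ex}\label{ex}
Let $n\ge5$ and $j\ge2$. On $\P^{3n-4}$ take a $3\times(n-2)$ matrix of independent linear forms. It vanishes on a plane $\Lambda$. Add a column $G=(G_0,G_1,G_2)$ of forms of degree $j$ with no common zero on $\Lambda$. Let $R^n_j$ be the scheme where the resulting matrix has rank at most one. It contains $\Lambda$.

Consider the $\P^n$-bundle over $\P^2$
$$\mathcal P=\{(p,t): p\in\langle\Lambda,\,t\times\P^{n-3}\rangle\}.$$
Let $M$ be the pull-back of $\O_{\P^2}(1)$ and put $\mathcal Q=\O^3/M^{-1}$. The matrix vanishes nowhere, so $R^n_j$ is isomorphic to the zero scheme of $G\in H^0(\mathcal P,\mathcal Q\otimes L^j)$. By Bertini's theorem it is smooth for general $G$. Its fibres over $\P^2$ are complete intersections of type $(j,j)$ in $\P^n$. Hence it is connected, nondegenerate, linearly normal and of dimension $n$.

On its secant variety the linear block has rank at most two, a condition of codimension $n-4$. So $\dim SR^n_j\le2n<3n-4$, and \emph{every smooth $R^n_j$ is secant defective}. Its canonical class is $(2j-n-1)L+(n-4)M$, which is ample for $2j>n+1$.
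\end{Ex}

\begin{Thm}\label{segre}
A manifold $X$ of Segre type is one of the following:
\begin{itemize}
\item[(i)] $v_2(\P^n)$, some $B^n_s$, a Segre variety or a hyperplane section of one;
\item[(ii)] the intersection of a cone with vertex a point over $\P^a\times\P^b$, $a,b\ge2$, with a hypersurface of degree at least two missing the vertex;
\item[(iii)] some $R^n_j$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $\Lambda=\P^{k-1}$ be defined by $F_1F_2$. Projection from $\Lambda$ is the map $(\phi_1,\phi_2)$. Let $Y\subset\P(F_1^*)\times\P(F_2^*)=\P^a\times\P^b$ be its image and put $f=n-\dim Y$. The general tangent space of $SX$ contains $\Lambda$, so $SX$ is the cone over $SY$ with vertex $\Lambda$. With $\delta_Y=2\dim Y+1-\dim SY$, this gives
\begin{equation}\label{count}
\delta=2f+\delta_Y-k.
\end{equation}

\emph{Step 1: the variety $Y$.} Two general points of $Y$ lie on a unique quadric $Q=\P^1\times\P^1$ in $\P^a\times\P^b$. Every secant line of $Y$ through a general point of their span has its ends on $Q$. So $\delta_Y\le2$, with equality only if $Q\subset Y$. In that case $Y=\P^a\times\P^b$.

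If $\delta_Y=1$, the two points lie on curves in $Y\cap Q$ whose join has dimension two. These curves are coplanar, so they form a conic. If it were a pair of lines, varying the two points would give $Y=\P^a\times\P^b$. Hence $Y$ is conic-connected.

Suppose that $f=0$. Then $k\le1$. If $k=0$, then $X=Y$ and Theorem \ref{cc} gives (i). If $k=1$, then $Y=\P^a\times\P^b$. A nonempty base locus of $F_i$ would have positive dimension and lie in the point $\Lambda$. So $X$ is a divisor on the cone missing the vertex, which gives (ii). From now on $f\ge1$.

\emph{Step 2: the vertex.} The closure of the fibre over a general $y\in Y$ meets $\Lambda$ in dimension $f-1$. At a point $z$ of this intersection, $T_zX$ lies in $\langle\Lambda,T_yY\rangle$ by continuity. It also lies in the cone over $Y$, because $z$ is in the vertex. Theorem \ref{zak}(a) gives
$$n+f-1\le k+\dim(Y\cap T_yY).$$
Now $Y\cap T_yY$ lies in the union of the fibres through $y$ of the two projections. With \eqref{count} we obtain
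$$2\le\min_i\dim\phi_i(X)\le1+\delta_Y-\delta.$$
Therefore $\delta=1$, $k=2f+1$, and we may assume $Y=\P^2\times\P^b$, so that $n=f+b+2$.

Let $X_i$ be the base scheme of $F_i$. The ideal of $X\cap\Lambda$ is the product of the ideals of $X_1$ and $X_2$. We apply Theorem \ref{zak}(a) three more times.

If $X_1\cap X_2$ were nonempty, it would have dimension at least $f-2$, and the tangent spaces of $X$ along it would lie in $\Lambda=\P^{2f}$. This is impossible.

If $X_1\ne\emptyset$, then $\phi_2|_{X_1}$ has fibres of dimension at least $f-1$. Along the fibre over $t$, the tangent spaces lie in $\langle\Lambda,\P^2\times t\rangle=\P^{2f+3}$. This forces $b=2$. Exchanging the factors if necessary, we may thus assume $X_2\ne\emptyset$.

Along a fibre of $\phi_1|_{X_2}$, the tangent spaces lie in $\langle\Lambda,t\times\P^b\rangle=\P^{n+f-1}$. So these fibres have dimension at most $f-1$. As $X_2$ is defined by $b+1$ equations, it is a local complete intersection of pure dimension $f+1$, and it maps onto $\P^2$.

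If $f\ge2$, Theorem \ref{barth} for $X_2\subset\P^{2f}$ gives $H^2(X_2,\Z)=\Z L$, which excludes such a map. Hence $f=1$, $X_1=\emptyset$, and $X_2$ is the reduced plane $\Lambda$.

So $X$ embeds with codimension two in the bundle $\mathcal P$ of Example \ref{ex}, with $M|_X=M_1$. It meets $\Lambda\times\P^2$ transversally in the graph of $\phi_1|_\Lambda$. Write $M|_\Lambda=\O(j)$, where $j\ge1$. Every fibre $X_t\subset\P^n$ meets $\Lambda$ in a finite complete intersection of type $(j,j)$. Thus $X_t$ is a connected local complete intersection of dimension $n-2$, and $\phi_1$ is flat. Restriction to $\Lambda\times\P^2$ gives
\begin{equation}\label{class}
[X]=j^2L^2+jLM+M^2,\qquad c_1(N_{X/\mathcal P})|_\Lambda=3j.
\end{equation}

\emph{Step 3: $X$ has Picard number two.} We adapt the self-intersection proof of Barth's theorem. To a $\mathbb Q$-divisor $D$ on $X$ attach the numbers $DL^{n-1-i}M^i$ for $i=0,1,2$. They satisfy the relation $D(L-M)^{n-2}(jL-M)=0$, since $(L-M)^{n-2}=[\Lambda]$. The triples of $L$ and $M$ are independent by the Hodge index theorem. After subtracting a combination of $L$ and $M$, we may therefore assume that all three numbers vanish.

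Then $D$ is homologous to zero in $\mathcal P$. The self-intersection formula gives
$$j^2D^2L^{n-2}+jD^2L^{n-3}M+D^2L^{n-4}M^2=0.$$
Each term is nonpositive by the Hodge index theorem. So $D^2L^{n-2}=0$, and $D$ is numerically trivial.

\emph{Step 4: the general fibre.} By Step 3, $\det N_{X/\mathcal P}\equiv\alpha L+\beta M$, and $\alpha+j\beta=3j$ by \eqref{class}. By Theorem \ref{barth}, a general $X_t$ is simply connected and $L$ is primitive on it. Hence $\alpha\in\Z$, and $\det N_{X/\mathcal P}\otimes L^{-\alpha}$ is trivial on $X_t$.

Over a general line of $\P^2$, this bundle is represented by a divisor supported on fibres. By Zariski's lemma that divisor is a rational combination of whole fibres. There are no multiple fibres. Indeed, if $X_t=eF$ with $e\ge2$, the conormal bundle of $F\subset\P^n$ surjects onto the torsion line bundle $\O_F(-F)$. Its second Chern class is then numerically zero, against the self-intersection formula. So $\beta\in\Z$, and $j$ divides $\alpha$.

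For general $t$ the bundle $N_{X_t/\P^n}(-1)$ is globally generated. Its first two Segre classes give $\alpha\ge2$ and $(\alpha-2)^2\ge j^2-\alpha+1$. Thus $\alpha\ne j$, and so $\alpha\ge2j$.

By Serre's construction, $X_t$ is the zero scheme of a section of a rank two bundle $\mathcal G$ on $\P^n$ with $c_1=\alpha$. Then $\mathcal G|_\Lambda$ is a nonsplit extension of $\mathcal I_{X_t\cap\Lambda}(\alpha)$ by $\O_\Lambda$. The Koszul complex shows that the extension group is zero for $\alpha>2j$ and one-dimensional for $\alpha=2j$. So $\mathcal G|_\Lambda=\O(j)^2$. A bundle that splits on a plane splits \cite[I, Theorem 2.3.2]{OSS}. Hence the general $X_t$ is a complete intersection of type $(j,j)$.

\emph{Step 5: the equations.} For every $t$, the restriction
$$H^0(\mathcal I_{X_t}(j))\to H^0(\mathcal I_{X_t\cap\Lambda,\Lambda}(j))=\mathcal Q_t^*$$
is injective. Indeed, the linear equations of $\Lambda$ form a regular sequence on $X_t$. The leading coefficients along $\Lambda$ of an element of the kernel would therefore be forms of degree less than $j$ vanishing on $X_t\cap\Lambda$, and there are none.

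By Step 4 and semicontinuity, the restriction is always bijective. So the direct image of $\mathcal I_X\otimes L^j$ on $\P^2$ is $\mathcal Q^*$. This yields a section of $\mathcal Q\otimes L^j$ vanishing on $X$. Comparing degrees in each fibre, we see that its zero scheme is $X$. Since $H^1(\mathcal P,L^j\otimes M^{-1})=0$, the section lifts to a column $G$ of forms of degree $j$. For $j=1$ we would get $\P^2\times\P^{n-2}$, which has $\delta=2$. So $j\ge2$ and $X=R^n_j$.
\end{proof}

\begin{Remk}
The construction of $R^n_j$ resembles the weighted formats of \cite{CR}, and it has a skew analogue. On $\P^{20}$, border a generic skew $6\times6$ matrix of linear forms by a row and column of general forms of degree $j$. By Bertini's theorem the rank two locus is a smooth tenfold. Its secant variety lies on the Pfaffian cubic of the linear block, so it is secant defective with $\delta\ge2$.
\end{Remk}

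\section{Secant defective manifolds of dimension five}\label{s3}

Now let $X$ be a linearly normal secant defective fivefold. We project it from a general centre so that $SX$ becomes a hypersurface, and use the notation of Section \ref{s1}. Then $\dim V\le12$ and $\dim\N\le6$. The term Segre type refers to the linearly normal model.

\begin{Prop}\label{m3}
If $m\ge3$, then $X$ is conic-connected.
\end{Prop}

\begin{proof}
If $\Gamma$ is a hypersurface of $\Pi$, it is an irreducible quadric by Lemma \ref{focal}(a), and we are done. Otherwise $m=3$, $\delta=1$, and $\Gamma\subset\P^4$ is a surface of degree $d\ge3$. It is not a cone, by Lemma \ref{focal}(c). If $d=3$, it is the cubic scroll, which is conic-connected. We assume $d\ge4$ and derive a contradiction.

A general plane section of a component of $\{\det A=0\}$ is an irreducible curve of degree $2r$ with $d$ points of multiplicity $r$. A conic through four of these and one further point of the curve meets it with total multiplicity greater than $4r$. So all the factors of $\det A$ are quadrics containing $\Gamma$. If $d\ge5$, then $\det A=Q^3$ for a single quadric $Q$.

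\emph{Step 1: if $d=4$, then $\det A=Q^3$ and $A_w|_K=0$ for $w\in\wh T_xQ$.}
We first check that $\Gamma$ is a complete intersection of two quadrics. This is clear unless $\det A=Q^3$ with $Q$ of rank four, because a surface of even degree on a quadric of rank three or five is a hypersurface section. In the remaining case, note that the leading term of $\det A$ at $x$ is a multiple of $\det(A_w|_K)$. Substituting $w=q(v)$ and using \eqref{square}, we find that $Q|_E$ is a square. Then $\Gamma$ does not dominate the base $\P^1\times\P^1$ of $Q$. So $\Gamma$ is a cone, which is excluded.

Thus $\Gamma$ has a normal bundle $N_\Gamma$ in $X$, with determinant $-L-K_X$. The equation of $H$ lies in $\mathcal I_\Gamma^2$, since it does so generically and $\mathcal I_\Gamma/\mathcal I_\Gamma^2$ is locally free. Its discriminant is a nonzero section of $3L-2\det N_\Gamma$. By the Lefschetz theorem, $L$ is not divisible by two on $\Gamma$. So the discriminant vanishes on an irreducible curve $C$.

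By Lemma \ref{contact}(c), the join of $C$ and $\Gamma$ is a threefold. It equals the cone over $\Gamma$ from any general point of $C$, so its vertex contains $\langle C\rangle$. Hence $C$ is a line, and the planes through $C$ in this threefold cut $\Gamma$ in residual curves. These are lines, because $\Gamma$ is cut out by quadrics.

Let $\ell$ be such a line through $x$. The discriminant has nonnegative degree on $\ell$, which gives $-K_X\cdot\ell\le2$. A line through a general point is free. So $\ell$ has trivial normal bundle in $X$ and cannot move with $x$ fixed. By Lemma \ref{focal}(d), $b$ vanishes on the direction of $\ell$. Hence $\dim\A=1$, and the leading term of $\det A$ at $x$ is a cube. Distinct quadrics through $\Gamma$ have independent differentials at $x$. Both assertions follow.

\emph{Step 2: $A$ has generic rank three on $Q$.}
Let $\rho$ be this rank, and restrict $A$ to a general plane section $\P^1\subset Q$. The kernel bundle has no sections, since $\det A\ne0$ on the plane. So the quotient of $U\otimes\O$ by the kernel has rank $\rho$ and degree at least $6-\rho$. The form induced on this quotient has a discriminant of degree at most
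$$2\rho-2(6-\rho)=4(\rho-3).$$
At each of the $d$ points of $\Gamma$ on the conic, the discriminant vanishes to order at least $\rho-3$. If $d=4$, the order is at least $2(\rho-3)$ by Step 1. So $\rho=3$.

\emph{Step 3: conclusion.}
Choose bases of $U=K_y\oplus K_x$ with $A_x=I\oplus0$ and $A_y=0\oplus I$. For $s\in\wh T_xQ\cap\wh T_yQ$, Step 2 shows that $A_s$ vanishes on $K_x$ and on $K_y$. Thus
$$A_s=\begin{pmatrix}0&\beta_s\\ \beta_s^t&0\end{pmatrix}.$$
Write $Q(\lambda x+\mu y+s)=\lambda\mu-Q_0(s)$, where $Q_0\ne0$. Step 2 at the point $x+s+Q_0(s)y$ gives $\beta_s^t\beta_s=Q_0(s)I$. So $\beta_s$ has rank three if $Q_0(s)\ne0$, and rank at most one otherwise. In particular the isotropic vectors of $Q_0$ are closed under addition. Hence $Q_0$ has rank one, and the vertex of $Q$ is a line $\Lambda$.

For $s\in\Lambda$ the form $A_s$ has rank at most two, so it is a product of linear forms. It vanishes on $K_z$ for all general $z\in\Gamma$. One of its factors then does the same, and so $A_s=0$. In suitable coordinates, the second fundamental form of $Z$ is therefore spanned by
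$$\textstyle\sum_{i=1}^3u_i^2,\qquad\sum_{i=1}^3u_iu_i',\qquad\sum_{i=1}^3u_i'^2.$$
No nonzero cubic has all its derivatives in this space. So $Z$ lies in its second osculating space $\Lambda^\perp$, and $\Lambda$ is independent of $H$.

Now $\Gamma$ meets $\Lambda$, since its projection from $\Lambda$ is a conic. Hence every $H\in Z$ is tangent to $X$ at a point of the fixed line $\Lambda$. The hyperplanes tangent at one point form a $\P^5$, and $\dim Z=6$. So $Z$ is covered by linear spaces $\P^5$. Then every $A_p$ vanishes on a hyperplane of $U$, contradicting nondegeneracy.
\end{proof}

\begin{Lem}\label{split}
Suppose that, for general $x$ and general $H\in Z_x$, some component $D$ of $X\cap H$ contains $\Gamma$ and is generically smooth along $\Gamma$. Suppose also that the linear equivalence class of $D$ stays constant as $H$ moves in $Z_x$. Then $X$ is of Segre type.
\end{Lem}

\begin{proof}
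Near a general $H\in Z$ the components of $X\cap H$ vary holomorphically, and the choice of $D$ is locally independent of $x\in\Gamma$. The differential of $H\mapsto\O(D)\in\operatorname{Pic}X$ thus vanishes on $K_x+K_y=U$. So a fixed class $M_1$ occurs for general $H\in Z$.

In the linearly normal embedding, any two general tangent hyperplanes of $SX$ contain a common general centre of projection. Hence $M_1$ can be chosen independently of the centre. Put $M_2=L\otimes M_1^{-1}$. The general hyperplane tangent at $x,y$ is then a product of sections of $M_1$ and $M_2$. Both factors vanish on $\Gamma$, since $X\cap H$ is singular there. So each $|M_i|$ has a member with a component through two general points. Its image therefore has dimension at least two.
\end{proof}

\begin{Prop}\label{m2}
If $m\le2$, then $X$ is of Segre type.
\end{Prop}

\begin{proof}
If $m=1$, then $Z_x$ is a rational curve and Lemma \ref{split} applies with $D=\Gamma$. Let $m=2$. Then $Z_x$ is a surface, $\dim E=3$, and $\A$ is a system of binary quadrics containing the nondegenerate form $A_y|_K$. There are four cases. In the first two we apply Lemma \ref{split}, and the last two are impossible.

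\medskip
\noindent\textbf{Case 1: $\dim\A=1$.}
Here $Z_x$ lies in its osculating $\P^3$. So $W_x$ is a cone over the dual surface $W_0\subset\P^3$, which is birational to $Z_x$. A general plane $\P^2\subset\P(T)$ meets $\P(E)$ in one point, so $q$ maps it birationally onto $W_0$. We get a rational map $X\dashrightarrow W_0\dashrightarrow\P^2$ with general fibre $\Gamma$.

On this plane, $q_H$ defines two lines through the image of $\Gamma$. Let $D$ be the component of the preimage of one of them that dominates it. It differs from the pull-back of the line only by divisors from a fixed finite set. So Lemma \ref{split} applies.

\medskip
\noindent\textbf{Case 2: $\A$ is a pencil with a base point $\xi$.}
By \eqref{square}, $b(v)\xi$ is always isotropic. So it vanishes on a hyperplane of $E$. For general $v$ in this hyperplane we have $b(v)\ne0$, as otherwise $\dim\A=1$. Then $C_v$ is an integral curve of the asymptotic direction $\xi$. Its second derivative lies in $\Ann(v)\cap\wh T_HZ_x=\langle H,\xi\rangle$, so $C_v$ is a line.

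These lines form a pencil on $Z_x$, which is rational because $Z_x$ is unirational. The divisors $D$ swept out by the $\Gamma_{H'}$, for $H'\in C_v$, therefore move in a linear pencil. Since $C_v\subset T_{H'}Z$, we have $\Pi_{H'}\subset H$, and so $D\subset H$. Again Lemma \ref{split} applies.

\medskip
\noindent\textbf{Case 3: $\A$ is a pencil without base points.}
We work locally in the analytic topology. There is a basis $\xi_1,\xi_2$ of $K$ with $A_p(\xi_1,\xi_2)=0$ for all $p$. So $b(v)\xi_1$ is always orthogonal to $b(v)\xi_2$. If one of these linear maps in $v$ had rank two, the other would be a constant multiple of its rotation by a right angle, and $\dim\A=1$. Hence
$$b(v)\xi_i=l_i(v)\nu_i,$$
where $\nu_1,\nu_2$ are orthonormal and $l_1,l_2\in E^*$ are independent.

\emph{(a) A splitting of $U$.} For $z\in\Gamma$ near $x$, the vectors $A_z\xi_1,A_z\xi_2\in K_z^\perp$ are orthogonal. Write them as $(f_1,f_2)$ and $(g_1,g_2)$ in an orthonormal frame extending $\nu_1,\nu_2$. Then $f_1g_1+f_2g_2=0$, while $df_1=l_1$ and $dg_2=l_2$ at $x$. So $f_1$ divides $f_2$, and $\xi_1\in K_z$ along the divisor $f_1=0$. There $\xi_1$ remains a distinguished direction, since only these give maps $v\mapsto b(v)\xi$ of rank one.

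Thus, as $x$ moves in $\Gamma$, each $[\xi_i]$ describes at most a curve in $\P(U)$. The differential of $x\mapsto K_x$ is given by $b$ and has rank two. So both are curves, and $[\xi_1],[\xi_2]$ move independently on them. Let $U_1,U_2$ be their spans. These are orthogonal for every $A_p$, and $U_1+U_2=U$. Nondegeneracy gives $U=U_1\oplus U_2$ with $\dim U_i=2$.

The space $\B=A(\wh\Pi)\subset S^2U_1^*\oplus S^2U_2^*$ surjects onto both summands. Also $\dim\B\ge\dim A(\wh T_x\Gamma)+\dim\A\ge5$. We need two consequences:
\begin{equation}\label{two}
\dim\B|_{U'}\ge3\ \text{ for every hyperplane }U'\subset U,\qquad \dim\B|_{U_1+K}=4.
\end{equation}
The first holds because the block diagonal forms divisible by a given linear form make up a space of dimension at most two. If the second failed for general $x$, then $\B$ would contain $S^2U_2^*$. It would then be the whole direct sum, for which the second assertion holds.

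\emph{(b) A family of curves on $X$.} Let $C_i\subset Z_x$ be the integral curve of $\xi_i$. It equals $C_v$ for general $v\in\ker l_i$. So the line $\lambda_i=\P(\ker l_i)\subset\P(T)$ is constant along $C_i$. The lines $\lambda_1,\lambda_2$ meet at the point $\P(\ker b)$ and span $\P(E)$. If this point moved with $H\in Z_x$, the two families of lines would sweep out the same surface, a plane or a quadric. But the planes $\P(E)$ sweep out $\P(T)=\P^4$. So $\ker b$ does not depend on $H$.

We obtain a line field on $X$. On a general $\Gamma$ it is tangent to the fibres of $z\mapsto K_z$. Its leaf through $x$ is therefore an algebraic curve $F$, contained in $\Gamma_H$ for all general $H\in Z_x$. The surface $Z_x$ depends only on $F$. Conversely, $F$ is a component of the intersection of these $\Gamma_H$, by Lemma \ref{focal}(d).

\emph{(c) The space $\Lambda_H=\{p\in\wh\Pi:A_p|_{U_1}=0\}$ is constant along curves tangent to $U_1$.} The dual of $Z_x$ in its span is a hypersurface dominated by $\P(T/\ker b)=\P^3$. So $Z_x$ spans at most a $\P^4$. Take a general $v\in\ker l_1$. The linear form $q(v)$ vanishes on $\wh T_HZ_x$ but not on $Z_x$, by \eqref{square}. Also $\xi_2\notin\Ann(v)$. So $\Ann(v)$ cuts the span of $Z_x$ in codimension at least two, and $C_1$ is a plane curve.

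Let $\partial_1,\partial_2$ be a frame of $U_1$ on $Z$. The annihilator $\Lambda_H^\perp$ is spanned by $\wh T_HZ$ and the $\partial_i\partial_jH$. It contains $\partial_i\partial H$ for every vector field $\partial$. Hence the $\partial_i\partial_j\partial_kH$ define a symmetric tensor on $U_1$ modulo $\Lambda_H^\perp$. The associated cubic vanishes at $\xi_1$, because $C_1$ is a plane curve. As $x$ varies, $\xi_1$ is general in $U_1$. So the tensor is zero, which proves (c).

\emph{(d) The contradiction.} For $z\in F$ we have $A_z\xi_1=0$. So $A_z|_{U_1}=0$ is a single linear condition on $F$, and we can choose $x_0\in F\cap\P(\Lambda_H)$. Let $X_0\subset X$ be the locus swept out by $x_0$ as $(x,H)$ varies.

If $H'\in Z$ varies with $(x,H)$ and $x_0\in\Pi_{H'}$, then differentiating $H'(x_0)=0$ shows that $H'\supset T_{x_0}X_0$. This applies to $H'\in Z_x$. By (c) it also applies to the points of curves through $H$ tangent to $U_1$. The span of all these $H'$ contains $H$, the three directions of $U_1+K$, and four further independent second derivatives by \eqref{two}. Its dimension is thus at least $8$. Since $\dim V\le12$, we get $\dim X_0\le3$.

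The curves $F$ form a four-dimensional family, so infinitely many of them pass through $x_0$. The corresponding surfaces $Z_x$ sweep out a threefold through $H$, consisting of hyperplanes tangent to $X$ at $x_0$. By \eqref{two}, the cone over this threefold spans a space of dimension at least $4+3=7$. But $X$ is smooth at $x_0$, so its conormal space there has dimension at most $6$. This is a contradiction.

\medskip
\noindent\textbf{Case 4: $\dim\A=3$.}
Now $\delta=1$ and $Z_x$ spans $\P^5$. By Lemma \ref{focal}(c), $b$ is injective. So $\dim A(\wh\Pi)\ge4+3$, and $A$ is injective on $\wh\Pi=\C^7$.

\emph{(a) $Z_x$ is a Veronese surface.} For every $\xi\in K$ there is $v\ne0$ with $b(v)\xi=0$. So there is an irreducible curve of points $[v]$ with $b(v)=\nu\otimes\kappa$, where $\nu\in K^\perp$ and $[\kappa]\in\P(K^*)$ varies. If $\nu$ were always isotropic, then $[\nu]$ would be constant and $b(E)\supset\nu\otimes K^*$. All the forms \eqref{square} would then have a common factor. So $A_{q(v)}|_K$ is in general a nonzero multiple of $\kappa^2$, and hence $\dim q(v,E)\ge2$.

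The space $q(v,E)$ annihilates $\wh T_HZ_x$, whereas $q(v,T)$ does not, by Lemma \ref{focal}(d). So $\dim\Ann(v)\le3$, and $C_v$ is a plane curve. Thus $Z_x$ carries a two-dimensional family of plane curves, and two general tangent planes meet. As $\dim\A=3$, the surface is not a cone. By Severi's theorem \cite{Se} it is the Veronese surface.

\emph{(b) $Z$ is parametrized by quadrics.} Write $Z$ near $H$ as a graph
$$z\mapsto(1,z,\Phi_2(z)+\Phi_3(z)+\cdots),\qquad z\in U,$$
where $\Phi_i$ is homogeneous of degree $i$ with values in $\wh\Pi^*$.

We claim that $\Phi_2(u,\cdot)$ is injective for $u$ outside a set of codimension two. The kernel of $\Phi_2:S^2U\to\wh\Pi^*$ has dimension three. If the claim fails, all its elements are products $uu'$, and the factors sweep out a surface in $\P(U)$. The kernel is then $u_0U'$ for a hyperplane $U'$. So $A_zu_0\in U'^\perp\cap K_z^\perp$ for general $z\in\Gamma$. Since $K_x^\perp\cap K_y^\perp=0$, this forces $A_zu_0=0$, contradicting nondegeneracy.

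The lines $\P(K_x)$ form a three-dimensional family, so a general $u\in U$ lies in some $K_x$. By (a), $Z_x$ contains a conic through $H$ tangent to $u$. Parametrize it as
$$t\mapsto(1+\alpha t^2,\ tu+t^2w,\ t^2\Phi_2(u)).$$
Comparing the terms of orders three and four gives
\begin{align*}
2\Phi_2(u,w)&=-\Phi_3(u),\\
\alpha\,\Phi_2(u)&=\Phi_2(w)+3\Phi_3(u,u,w)+\Phi_4(u).
\end{align*}
So $w$ and $\alpha$ are rational functions of $u$, homogeneous of degree two. By the claim they are regular in codimension one, hence polynomial. Therefore $Z$ is parametrized by
$$(t_0,u)\mapsto(t_0^2+\alpha(u),\ t_0u+w(u),\ \Phi_2(u)).$$

\emph{(c) The contradiction.} The twelve components of this map are independent. They identify $V$ with a space of quadrics on $\C\oplus U=\C^5$. The plane $\P(\C\oplus K_x)$ maps to $Z_x$, along which $x$ vanishes doubly on $Z$. So the quadric $x$ has rank at most two, and $X\subset\operatorname{Sym}^2\P^4\subset\P^{14}$.

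The preimage of $X$ in $\P^4\times\P^4$ has dimension five, so it meets the diagonal. Hence $X$ contains a square $x_0=a_0^2$. The squares in $X$ form a set of dimension at most three, since $v_2(\P^4)\not\subset\P^{11}$. By purity of the branch locus, the normalization of the preimage is \'etale over $X$. Near $x_0$, then, $X$ is parametrized by products $a(z)a'(z)$ with $a(0)=a'(0)=a_0$, where $z$ is a system of local coordinates. So $\wh T_{x_0}X\subset a_0\cdot(\C^5)^*$. This is impossible, as $\dim\wh T_{x_0}X=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{m3} and \ref{m2} and Theorem \ref{segre}, $X$ is conic-connected or belongs to (iv) or (v). Suppose that $X\subset\P^N$ is conic-connected and linearly normal. Theorem \ref{zak}(b) gives $N\ge10$.

Fano fivefolds of index at least four with Picard group $\Z L$ have $N\le8$. Those of index three and genus $g$ have $N=g+3$. By Mukai's classification \cite{M,Me}, for $g\ge7$ they are the linear sections of the spinor tenfold, of $\mathbb G(1,5)$ and of the Lagrangian Grassmannian $LG(3,6)$, and the adjoint variety of $G_2$. So Theorem \ref{cc} leaves three candidates besides (i)--(iii).

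Two of them are $B^5_3$, which is a hyperplane section of $\P^1\times\P^5$, and the codimension five sections of the spinor tenfold. The secant varieties of $\P^1\times\P^5$ and of the spinor tenfold fill the ambient space, with entry loci of dimension at least $2$ and $6$. The entry locus of a point of $\P^N$ therefore meets $\P^N$, and $SX=\P^N$.

The third is a smooth hyperplane section of $LG(3,6)$. The Lagrangians meeting a given one form a singular hyperplane section. So two general points of $X$ are transversal Lagrangians. Their tangent spaces are disjoint, and $\delta=0$.

Conversely, all the varieties in the list have $N\ge11$, so it suffices to see that $\delta>0$. Those in (i) and (ii) are conic-connected. Two tangent spaces of $\mathbb G(1,5)$ meet in dimension at least three, which settles its linear sections. For the adjoint variety see \cite{KOY}. In (iv), $SX$ lies in the ten-dimensional cone over $S(\P^2\times\P^3)$. Case (v) is Example \ref{ex}.
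\end{proof}

\begin{Coro}
A five-dimensional manifold in $\P^N$ with $N\le10$ is linearly normal unless it is an isomorphic projection of a manifold listed in Theorem \ref{main}.
\end{Coro}

\begin{proof}
If it is not linearly normal, the secant variety of its linearly normal model is proper and has dimension at most $10$.
\end{proof}

\end{document}
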